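# Optimal scaling of separable observables for symmetric states via error propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision given by the error-propagation formula depends on the measured observable. Zhong, Lu, Jing and Wang characterized the observables that reach the quantum Cramér–Rao bound, and found separable ones for Greenberger–Horne–Zeilinger states. Here we determine how close separable observables come to this bound for arbitrary permutation-symmetric pure states of $N$ qubits. We construct an explicit observable, read out by measuring the collective spin along a random axis, that always retains a fraction of order $N^{-1/2}$ of the quantum Fisher information. The standard estimate for this measurement gives only order $N^{-1}$. The order $N^{-1/2}$ is optimal among all fixed single-qubit readouts. It remains optimal up to a factor $\sqrt{\ln N}$ when the readout is tailored to the state. In Ramsey interferometry, every symmetric pure probe with Heisenberg scaling therefore yields a sensitivity of order at least $N^{3/2}$. We also give such a probe for which no separable readout exceeds order $N^{8/5}(\ln N)^{2/5}$.

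## 1. Introduction

Entangled probes can improve the precision of phase estimation from the shot-noise limit to the Heisenberg limit [1,2]. The improvement is realized only if an available measurement can extract it. Suppose that $\varphi$ is inferred from the mean of an observable $\hat{\mathcal O}$ in $\upsilon$ copies of $\rho_\varphi$. The error-propagation formula defines the sensitivity

$$
S(\hat{\mathcal O}):=\frac{1}{\upsilon(\delta\varphi)^2_{\rm ep}}=\frac{|\partial_\varphi\langle\hat{\mathcal O}\rangle|^2}{\langle(\Delta\hat{\mathcal O})^2\rangle}\le\mathcal F_\varphi .\tag{1}
$$

The inequality is the quantum Cramér–Rao bound (QCRB). Here $\mathcal F_\varphi=\mathrm{Tr}(\rho_\varphi\hat L_\varphi^2)$ is the quantum Fisher information (QFI), and $\hat L_\varphi$ is the symmetric logarithmic derivative [3].

Building on [4,5], Zhong *et al* [6] proved that equality holds in (1) exactly when

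$$
\Delta\hat{\mathcal O}\sqrt{\rho_\varphi}=\alpha\hat L_\varphi\sqrt{\rho_\varphi},\qquad \alpha\in\mathbb R\setminus\{0\}.\tag{2}
$$

They solved (2) with separable observables for Greenberger–Horne–Zeilinger (GHZ) states. This answered a claim of Jose *et al* [7] that separable measurements cannot beat the shot-noise limit.

By a *separable readout* we mean a measurement of each qubit with its own positive-operator-valued measure (POVM), without feed-forward. The settings may depend on a shared, recorded random variable. A separable observable is a real function of the record. For a given readout, the largest $S$ over such functions is the classical Fisher information $F_\varphi$.

Much has since been learned about exact saturation. Single-qubit measurements with feed-forward saturate the QCRB for every pure state, but separable readouts generally do not [8]. An exact criterion for qubits is given in [9]. Path-symmetric interferometric states are a known favourable class [5,10].

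On the quantitative side, randomized Pauli measurements retain a constant fraction of the QFI for typical states [11]. In the worst case the accessible fraction is exponentially small, even after a shallow circuit [12]. A related obstruction holds for state certification [13].

These results leave open the worst case for permutation-symmetric states, which are the usual probes of atomic and two-mode interferometry [2]. A natural readout for them is the collective spin along a random axis. It is used in spin tomography [14] and in symmetric classical shadows [15,16]. A variance bound for shadows implies a bound on the Fisher information [12,17]. The known variance factor $2N+1$ [15] thus guarantees a fraction of order $1/N$ of the QFI, and we know of no better general guarantee. For a Heisenberg-scaling probe, this fraction returns only shot-noise scaling.

In this paper we find the correct power of $N$. We write $A\lesssim B$ if $A\le CB$ with a universal constant $C$, and we take $N$ sufficiently large. "Symmetric" means supported on the symmetric subspace of $N$ qubits. Ramsey evolution means $e^{-i\varphi\hat J_z}$, where $\hat{\mathbf J}$ is the collective spin. We prove four statements.

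**(I)** For every differentiable family of symmetric pure states and every $\varphi$, the random-axis readout provides an explicit observable with $S\gtrsim\mathcal F_\varphi/\sqrt N$.

**(II)** For every separable readout there is a rotated GHZ probe whose Ramsey evolution has $\mathcal F_\varphi\ge N^2/4$, but $F_\varphi\lesssim N^{3/2}$ at $\varphi=0$.

**(III)** There is a family of symmetric pure states with $\mathcal F_\varphi=1$ such that $F_\varphi\lesssim\sqrt{\ln N/N}$ for every separable readout and every $\varphi$.

**(IV)** There is a symmetric pure Ramsey probe with $\mathcal F_\varphi\ge N^2/16$ such that $F_\varphi\lesssim N^{8/5}(\ln N)^{2/5}$ for every separable readout and every $\varphi$.

Section 2 constructs the observable and proves (I). Section 3 proves (II)–(IV) using GHZ-type states. Section 4 discusses the consequences and the remaining gaps, and section 5 concludes.

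## 2. Separable observable for symmetric states in single parameter estimation

### 2.1. Construction of the observable

We first recall the multipole description of a spin [18]. Put $j=N/2$ and $d=N+1$. Let $|\mathbf n,m\rangle$ be the symmetric eigenvector of $\mathbf n\cdot\hat{\mathbf J}$ with eigenvalue $m$. For an operator $A$ on the symmetric subspace, write

$$
A(\mathbf n,m)=\langle\mathbf n,m|A|\mathbf n,m\rangle .
$$

The norm $\|A\|$ is the Hilbert–Schmidt norm, and $\mathbb E$ is the uniform average over unit vectors $\mathbf n$.

Under rotations, the operator space splits into orthogonal irreducible subspaces $V_0,\dots,V_N$, with $\dim V_l=2l+1$. We denote the components of $A$ by $A_l$.

Let $T_l$ be the orthonormal (discrete Chebyshev) polynomials on $m=-j,\dots,j$. They satisfy $T_0=d^{-1/2}$ and, on this grid [18,19],

$$
mT_l=\beta_{l+1}T_{l+1}+\beta_lT_{l-1},\qquad
\beta_l=\frac d4\sqrt{\frac{1-l^2/d^2}{1-1/(4l^2)}},\qquad
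T_l(j)^2=\frac{(2l+1)(N!)^2}{(N-l)!\,(N+l+1)!},\tag{3}
$$

with $\beta_0=\beta_d=0$. Let $\mathcal J$ be the tridiagonal matrix of this recurrence. We also use Bernstein's inequality for Legendre polynomials [19],

$$
|P_l(\cos\theta)|\le(l\sin\theta)^{-1/2},\qquad l\ge1.\tag{4}
$$

The unit-norm operator $T_l(\mathbf n\cdot\hat{\mathbf J})$ spans the part of $V_l$ that is invariant under rotations about $\mathbf n$. Set $A_l[\mathbf n]=\mathrm{Tr}[A\,T_l(\mathbf n\cdot\hat{\mathbf J})]$. For Hermitian $A$ and $B$, this invariance and Schur orthogonality give

$$
A_l(\mathbf n,m)=T_l(m)A_l[\mathbf n],\qquad
\mathbb E\,A_l[\mathbf n]B_{l'}[\mathbf n]=\delta_{ll'}\frac{\mathrm{Tr}(A_lB_l)}{2l+1}.\tag{5}
$$

If $A=T_l(\hat J_z)$, then $A_l[\mathbf n]=P_l(n_z)$.

The readout draws $\mathbf n$ uniformly, measures every qubit along $\mathbf n$, and records the total spin projection $m$. To a Hermitian $X$ we assign the standard tomographic estimator [14,15],

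$$
g_X(\mathbf n,m)=\sum_{l=0}^N(2l+1)X_l(\mathbf n,m).\tag{6}
$$

By (5), every symmetric state $\rho$ satisfies

$$
\langle g_X\rangle=\mathbb E\sum_m\rho(\mathbf n,m)\,g_X(\mathbf n,m)=\mathrm{Tr}(\rho X).\tag{7}
$$

Bounding each probability $\rho(\mathbf n,m)$ by one gives the known estimate $\langle g_X^2\rangle\le(2N+1)\|X\|^2$. We shall prove that, uniformly in $\rho$ and $X$,

$$
\boxed{\ \langle g_X^2\rangle\lesssim\sqrt N\,\|X\|^2 .\ }\tag{8}
$$

The proof splits $\rho$ into a smooth part and an oscillating part. The smooth part has small outcome probabilities. The oscillating part is controlled by an exact formula for the second moment, which we derive first.

### 2.2. The second moment as a trace

Define

$$
\tau(A,B,H)=\mathbb E\sum_mA(\mathbf n,m)B(\mathbf n,m)H(\mathbf n,m).
$$

For $A\in V_a$, $B\in V_b$ and $H\in V_c$, equation (5) gives

$$
\tau(A,B,H)=t_{abc}\,\mathbb E\,A_a[\mathbf n]B_b[\mathbf n]H_c[\mathbf n],\qquad
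t_{abc}=\sum_mT_aT_bT_c .\tag{9}
$$

In particular, $|\tau(A,B,H)|\le|t_{abc}|\,\|A\|\|B\|\|H\|$.

The average in (9) and $\mathrm{Tr}(ABH)$ are both rotation-invariant trilinear forms on $V_a\times V_b\times V_c$. The space of such forms has dimension at most one. It is zero unless $a,b,c$ obey the triangle inequalities. Evaluating both forms at $T_a(\hat J_z),T_b(\hat J_z),T_c(\hat J_z)$ therefore gives

$$
\tau(A,B,H)=w_{abc}\,\mathrm{Tr}(ABH),\qquad
w_{abc}=\frac12\int_{-1}^1P_aP_bP_c\,dx .\tag{10}
$$

The coefficient vanishes for odd $a+b+c$. For a triangle with even sum $a+b+c=2s$, Adams' formula [20] reads

$$
w_{abc}=\alpha_{s-a}\alpha_{s-b}\alpha_{s-c}\gamma_s,\qquad
\alpha_k=4^{-k}\binom{2k}{k},\qquad
\gamma_s=\frac1{(2s+1)\alpha_s}.\tag{11}
$$

The sequences $\alpha_k=\frac2\pi\int_0^{\pi/2}\cos^{2k}\theta\,d\theta$ and $\gamma_k=\int_0^{\pi/2}\cos^{2k+1}\theta\,d\theta$ are decreasing and convex. Both are of order $(1+k)^{-1/2}$.

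We now reduce (8) to one dyadic range of multipoles. Let $L\le N$ be a power of two. Suppose that $\|X\|=1$ and that $X_l=0$ unless $L\le l<2L$. Put $Y=\sum_l(2l+1)X_l$, so that $\|Y\|\le4L$. It suffices to show

$$
\tau(Y,Y,\rho)\lesssim\sqrt N\,(L/N)^{1/8}.\tag{12}
$$

Indeed, for general $X$, Minkowski's inequality then bounds $\langle g_X^2\rangle^{1/2}$ by a constant times $N^{1/4}\|X\|\sum_L(L/N)^{1/16}$. This geometric sum is bounded. The $l=0$ term adds at most $\|X\|/\sqrt d$.

### 2.3. The smooth part of the state

For an integer $M\ge N$, let $\Phi_M$ average a state over the rotations $U^{\otimes N}$, $U\in SU(2)$, with the probability density

$$
K_M(U)=\frac{M+1}{\alpha_M}\Big(\frac{\mathrm{Tr}\,U}{2}\Big)^{2M}
$$

relative to Haar measure. Spin $l$ occurs in $2M$ qubits with multiplicity $(2l+1)(2M)!/[(M-l)!(M+l+1)!]$. By character orthogonality, $\Phi_M$ therefore multiplies $V_l$ by

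$$
\mu_M(l)=\prod_{i=1}^l\frac{M+1-i}{M+1+i},\qquad
0\le1-\mu_M(l)\le\min\Big\{1,\frac{l(l+1)}M\Big\}.\tag{13}
$$

Compare this with the Berezin map $\rho\mapsto d\,\mathbb E\,\rho(\mathbf n,j)|\mathbf n,j\rangle\langle\mathbf n,j|$. By (3) and (5), that map multiplies $V_l$ by $d\,T_l(j)^2/(2l+1)=\mu_N(l)$. Hence $\Phi_N(\rho)$ is a mixture of coherent spin states.

A coherent state has a binomial distribution of $m$. By Stirling's formula, its probability at $m$ is $\lesssim\sqrt N/R_m$, where $R_m^2=j(j+1)-m^2$. Since $K_M\lesssim(M/N)^{3/2}K_N$ pointwise, we obtain

$$
\Phi_M(\rho)(\mathbf n,m)\lesssim(M/N)^{3/2}\,\frac{\sqrt N}{R_m}.\tag{14}
$$

We need two moments of $1/R_m$ with respect to the weights $T_l(m)^2$, for $l\ge1$.

For the first, put $x=2m/d$. The entries of $2\mathcal J/d$ are non-negative and bounded by those of the Legendre recurrence, $l/\sqrt{4l^2-1}$. Comparing diagonal entries of even powers gives

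$$
\sum_mT_l(m)^2x^{2k}\le\big(l+\tfrac12\big)\int_{-1}^1P_l(x)^2x^{2k}\,dx .
$$

The function $(1-x^2)^{-2/5}$ has non-negative Taylor coefficients, and $R_m^2\ge d^2(1-x^2)/6$. With (4) we find

$$
\sum_mT_l(m)^2R_m^{-4/5}\lesssim N^{-4/5}\int_{-1}^1(1-x^2)^{-9/10}dx\lesssim N^{-4/5}.\tag{15}
$$

For the second, the Casimir equation on $V_l$, applied to $T_l(\hat J_z)$, reads

$$
l(l+1)T_l(m)=2R_m^2T_l(m)-(R_m^2-m)T_l(m+1)-(R_m^2+m)T_l(m-1).
$$

Here $0\le R_m^2\pm m\le2R_m^2$, and values outside the grid are set to zero. Take absolute values, multiply by $|T_l(m)|/R_m^2$, and sum. This gives

$$
\sum_mT_l(m)^2R_m^{-2}\le\frac6{l(l+1)}.\tag{16}
$$

Hölder's inequality, with weights $5/6$ for (15) and $1/6$ for (16), yields

$$
\sum_mT_l(m)^2R_m^{-1}\lesssim N^{-2/3}l^{-1/3}.
$$

By (5), $\mathbb E\,Y(\mathbf n,m)^2=\sum_l(2l+1)\|X_l\|^2T_l(m)^2$. From now on we choose $M=\lceil N(N/L)^{1/3}\rceil$. Then (14) gives

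$$
\tau(Y,Y,\Phi_M(\rho))\lesssim(M/N)^{3/2}\sqrt N\,(L/N)^{2/3}\lesssim\sqrt N\,(L/N)^{1/6}.\tag{17}
$$

### 2.4. The oscillating part of the state

Split $\rho-\Phi_M(\rho)$ into pieces $H$ supported on multipoles $\lambda\le c<2\lambda$, where $\lambda$ runs over powers of two. By (13) and $\|\rho\|\le1$,

$$
\|H\|\lesssim\min\{1,\lambda^2/M\}.\tag{18}
$$

Only $\lambda<4L$ contributes, by the triangle inequalities.

Write $A^\theta=\sum_lP_l(\cos\theta)A_l$. Equations (4) and (10), with $|\mathrm{Tr}(ABH)|\le\|A\|\|B\|\|H\|$, give a first estimate:

$$
|\tau(Y,Y,H)|\le\frac12\int_0^\pi\|Y^\theta\|^2\|H^\theta\|\sin\theta\,d\theta\lesssim\frac L{\sqrt\lambda}\,\|H\|.\tag{19}
$$

For intermediate $\lambda$ we need a better one. Put $y=L^2/d^2$ and $\Lambda=\ln(ed/L)$. We claim that

$$
|\tau(Y,Y,H)|\lesssim\frac{N\sqrt\Lambda}{\lambda}\,\|H\|\qquad\text{for }N^{1/3}<\lambda\le L/16 .\tag{20}
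$$

The coefficient (11) is largest on nearly degenerate triangles. We show that these contribute exponentially little, and then bound the rest.

*Nearly degenerate triangles.* Fix a universal $\epsilon_0\in(0,1/4]$ with $\epsilon_0[\ln(16e/\epsilon_0)+3]\le1/64$. Define

$$
k_0=\lfloor\epsilon_0\lambda y/\Lambda\rfloor .
$$

Consider a triangle with even sum, with $L\le a,b<2L$ and $\lambda\le c<2\lambda$. Suppose that $k=s-a\le k_0$. Then $a-b=c-2k$, $k\le c/4$ and $c\le L/8$. We estimate

$$
t_{abc}=\big[T_c(\mathcal J)\big]_{ab}.
$$

By (3), the leading coefficient of $T_c$ is

$$
\frac{d^{-1/2}}{\beta_1\cdots\beta_c}\le(4/d)^ce^{c^3/d^2}\le(4/d)^ce^{cy/64}.
$$

The zeros of $T_c$ lie symmetrically in $[-d/2,d/2]$. In the corresponding monic polynomial, the coefficient of $m^{c-2i}$ therefore has modulus at most $\binom ci(d/2)^{2i}$.

The entry $[\mathcal J^{c-2i}]_{ab}$ is a sum over paths from $b$ to $a$ with exactly $k-i$ downward steps. It vanishes for $i>k$, and otherwise there are at most $\binom c{k-i}$ paths. Each path has at least $c/2$ steps and stays above $L/2$. In that region,

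$$
\beta_l\le\frac d4\,(1-L^{-2})^{-1/2}e^{-y/8}.
$$

Each path thus has weight at most $2(d/4)^{c-2i}e^{-cy/16}$. Summing over $i$ gives

$$
|t_{abc}|\le2e^{-3cy/64}\sum_{i=0}^k4^i\binom ci\binom c{k-i}\le2e^{-3\lambda y/64}\Big(\frac{16e\lambda}k\Big)^k .
$$

The last factor equals one at $k=0$ and increases for $k\le16\lambda$. Because $\ln(1/y)\le2\Lambda$, its logarithm is at most

$$
\frac{\epsilon_0\lambda y}\Lambda\ln\frac{16e\Lambda}{\epsilon_0y}\le\epsilon_0\lambda y\,\big[\ln(16e/\epsilon_0)+3\big]\le\frac{\lambda y}{64}.
$$

By the symmetry between $a$ and $b$, we conclude that

$$
|t_{abc}|\le2e^{-\lambda y/32}\qquad\text{if }\min\{s-a,s-b\}\le k_0 .\tag{21}
$$

*The remaining triangles.* Say that a function of integer variables has *size* at most $z$ on a set if it agrees there with the Fourier transform of a complex measure of total variation at most $z$. Size is subadditive and submultiplicative. It does not increase under integer-valued linear substitutions.

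Multiplying the multipole components of an operator by phases preserves its norm. Consequently, if $\omega$ has size at most $z$ on the triangles in our range, then

$$
\Big|\sum_{a,b,c}\omega_{abc}\,\mathrm{Tr}(Y_aY_bH_c)\Big|\le z\,\|Y\|^2\|H\|.\tag{22}
$$

We use Pólya's criterion [21] in the following form. If $f(k)$ is non-negative, non-increasing and convex for $k\ge k_*$, then $f(k_*+|k-k_*|)$ has size at most $f(k_*)$ on $\mathbb Z$.

Put $k_1=s-a$ and $k_2=s-b$, so that $k_1+k_2=c$. Let $\tilde\alpha_k=\alpha_{k_0+|k-k_0|}$. On triangles with even sum define

$$
\tilde w_{abc}=\frac{k_1\alpha_{k_1}\tilde\alpha_{k_2}+\tilde\alpha_{k_1}k_2\alpha_{k_2}}{c}\;\alpha_{s-c}\,\gamma_s ,
$$

and set $\tilde w=0$ for odd sums. Then $0\le\tilde w\le w$, and $\tilde w=w$ whenever $k_1,k_2\ge k_0$. The factors have the following sizes.

| Factor | Range | Size, up to a constant |
|---|---|---|
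| $[1+(-1)^{a+b+c}]/2$ | all triples | $1$ |
| $1/c$ | $c\ge\lambda$ | $1/\lambda$ |
| $\tilde\alpha_k$ | all $k$ | $(1+k_0)^{-1/2}$ |
| $\alpha_{s-c}$ | $s-c\ge L/2$ | $L^{-1/2}$ |
| $\gamma_s$ | $s\ge L$ | $L^{-1/2}$ |
| $k\alpha_k$ | $0\le k\le2\lambda$ | $\sqrt\lambda$ |

For the last row, $B_k=k\alpha_k$ has increments $\alpha_k/2$, so it is increasing and concave. Pólya's criterion then applies to $B_{2\lambda}-B_{\min\{k,2\lambda\}}$.

Thus $\tilde w$ has size $\lesssim L^{-1}[\lambda(1+k_0)]^{-1/2}$. By (22) and the definition of $k_0$, its contribution is $\lesssim N\sqrt\Lambda\,\|H\|/\lambda$.

The difference $w-\tilde w$ is supported on at most $N^3$ triples, all covered by (21). For each of them, (9) and (10) give

$$
|(w-\tilde w)\,\mathrm{Tr}(Y_aY_bH_c)|\le|t_{abc}|\,\|Y\|^2\|H\| .
$$

Their total is $\lesssim N^5e^{-\lambda y/32}\|H\|$. This proves (20) when $\lambda y\ge160\ln N$.

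Suppose instead that $\lambda y<160\ln N$. Since $\lambda>N^{1/3}$, we have $\Lambda\ge\frac12\ln(1/y)\gtrsim\ln N$. Now (19) already gives (20), because $L/\sqrt\lambda=(d/\lambda)\sqrt{\lambda y}$. This completes the proof of (20).

### 2.5. The sensitivity

We sum over dyadic $\lambda$, using (18) throughout.

- For $\lambda\le N^{1/3}$, equation (19) gives a total $\lesssim L\sqrt N/M\le\sqrt N\,(L/N)$.
- For $N^{1/3}<\lambda\le L/16$, equation (20) gives a total $\lesssim N\sqrt{\Lambda/M}\le\sqrt{N\Lambda}\,(L/N)^{1/6}$.
- For $L/16<\lambda<4L$, equation (19) gives a total $\lesssim\sqrt L=\sqrt N\,(L/N)^{1/2}$.

Each of these, and (17), is $\lesssim\sqrt N\,(L/N)^{1/8}$. This proves (12), and hence (8).

Now fix a working point and take $X=\partial_\varphi\rho_\varphi$ at that point. Holding $X$ fixed, (7) gives $\partial_\varphi\langle g_X\rangle=\|X\|^2$. Equations (1) and (8) then yield

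$$
S(g_X)\gtrsim\frac{\|\partial_\varphi\rho_\varphi\|^2}{\sqrt N}\tag{23}
$$

for every differentiable symmetric family, pure or mixed. For pure states $\|\partial_\varphi\rho_\varphi\|^2=\mathcal F_\varphi/2$, and therefore

$$
\boxed{\ S(g_X)\gtrsim\frac{\mathcal F_\varphi}{\sqrt N}.\ }\tag{24}
$$

This is statement (I), our main result. The apparatus depends neither on the probe nor on $\varphi$. Only the values assigned to its outcomes do.

For a pure state, $2X$ is a symmetric logarithmic derivative and solves (2). Thus $g_X$ has the same mean as an optimal observable, with a variance larger by at most a factor of order $\sqrt N$.

Randomization is unnecessary when the family and the working point are known. Let $r_{\mathbf n}$ and $v_{\mathbf n}$ be the slope and variance of $g_X(\mathbf n,\mathbf n\cdot\hat{\mathbf J})$ for a fixed axis. A vanishing variance forces a vanishing slope, and such axes may be omitted. By the Cauchy–Schwarz inequality,

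$$
\mathbb E\,\frac{r_{\mathbf n}^2}{v_{\mathbf n}}\ge\frac{(\mathbb E\,r_{\mathbf n})^2}{\mathbb E\,v_{\mathbf n}}\ge\frac{\|X\|^4}{\langle g_X^2\rangle}.
$$

Hence (23) and (24) also hold for a function of a single collective spin component.

## 3. Limits of separable observables for GHZ-type states

### 3.1. A bound from the overlap of two branches

We may fix the shared random variable, since $F_\varphi$ is an average over it. We may also refine each POVM to rank one, which cannot decrease $F_\varphi$. Write the resulting product POVM as $\{|e\rangle\langle e|\}$, and put $\psi_e=\langle e|\psi\rangle$. Sums become integrals for continuous outcomes.

For a pure state $\psi$ with derivative $\xi$,

$$
F_\varphi\le\|\xi\|_*^2:=4\sum_e\mathrm{dist}(\xi_e,\,i\mathbb R\psi_e)^2 .\tag{25}
$$

The terms with $\psi_e\ne0$ are exactly those of $F_\varphi$. The other terms are the limiting contributions of zero-probability outcomes. The bounds below therefore hold whether or not those contributions are counted.

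The quantity $\|\cdot\|_*$ is a real seminorm, with $\|\xi\|_*\le2\|\xi\|$ and $\|i\psi\|_*=0$. For $\psi=(u+v)/\sqrt2$ with orthonormal $u,v$, it follows term by term that

$$
\|iu/\sqrt2\|_*^2=\|iv/\sqrt2\|_*^2\le2\Omega,\qquad
\Omega:=\sum_e\min\{|u_e|^2,|v_e|^2\}.\tag{26}
$$

For any event $\mathcal T$, we have $\Omega\le\Pr_u(\mathcal T^c)+\Pr_v(\mathcal T)$.

To choose $\mathcal T$, we use the fact that a rank-one qubit measurement cannot be blind to all Bloch directions. A similar observation underlies the lower bound in [13].

The POVM elements on qubit $i$ have the form $q(\mathbb I+\mathbf r\cdot\hat{\boldsymbol\sigma})$, with $|\mathbf r|=1$, $\sum q=1$ and $\sum q\,\mathbf r=0$. In the state $|\mathbf x\rangle$ with Bloch vector $\mathbf x$, the mean of $\mathbf r$ is $G_i\mathbf x$. Here $G_i=\sum q\,\mathbf r\mathbf r^{\mathsf T}$ is positive and has trace one.

Put $N'=\lfloor N/2\rfloor$. The matrix $\sum_{i\le N'}G_i$ has a unit eigenvector $\mathbf w$ with eigenvalue $\kappa\ge N'/3$. Consider the statistic $Z=\sum_{i\le N'}\mathbf w\cdot\mathbf r_i$. In the state $|\mathbf x\rangle^{\otimes N'}$, Hoeffding's inequality [22] gives

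$$
\Pr\big(|Z-\kappa\,\mathbf w\cdot\mathbf x|\ge t\big)\le2e^{-t^2/(2N')}.\tag{27}
$$

### 3.2. Fixed readouts

Take $u=|\mathbf x\rangle^{\otimes N}$ and $v=|-\mathbf x\rangle^{\otimes N}$, with $\mathbf x$ uniform on the cap $x_z\ge1/2$. For Ramsey evolution and $N\ge3$,

$$
\mathcal F_\varphi=N^2x_z^2+N(1-x_z^2)\ge N^2/4 .
$$

At $\varphi=0$, the derivative $-i\hat J_z\psi$ differs from $-ijx_z(u-v)/\sqrt2$ by a vector of norm at most $\sqrt{N/2}$. Equations (25) and (26) give $F_0\lesssim N^2\Omega+N$.

Using the sign of $Z$ as the test, (27) gives

$$
\Omega\le4e^{-N'(\mathbf w\cdot\mathbf x)^2/18}.
$$

On the whole sphere, $\mathbf w\cdot\mathbf x$ is uniform in $[-1,1]$, and the cap has measure $1/4$. The average of $\Omega$ over the cap is therefore $\lesssim N^{-1/2}$, for every $\mathbf w$.

Now average also over the shared random variable. Some $\mathbf x$ must have $F_0\lesssim N^{3/2}$, which proves (II).

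### 3.3. Readouts tailored to the state

Let $|D_k\rangle$ be the Dicke state with $k$ excitations. Put

$$
\epsilon=6\sqrt{2\ln N/N'},\qquad \sigma=\lceil\sqrt N\rceil .
$$

For $\epsilon\le h\le1/2$, define

$$
\mathcal K=\big\{\lfloor N/2\rfloor-i\sigma:\ 0\le i<\lfloor hN/(2\sigma)\rfloor\big\},
$$

$$
u=|0\rangle^{\otimes N},\qquad v=|\mathcal K|^{-1/2}\sum_{k\in\mathcal K}e^{i\theta_k}|D_k\rangle .\tag{28}
$$

The phases $\theta_k$ are arbitrary. We have $|\mathcal K|\gtrsim h\sqrt N$, and the heights $z_k=1-2k/N$ lie in $[0,h]$. We claim that every separable readout satisfies

$$
\Omega\lesssim\epsilon/\sqrt h .\tag{29}
$$

Let $\nu$ be the equal mixture of the uniform measures on the circles $x_z=z_k$ of the Bloch sphere. We first show that the reduced state $\rho_v$ of the first $N'$ qubits obeys the operator inequality

$$
\rho_v\lesssim\int\big(|\mathbf x\rangle\langle\mathbf x|\big)^{\otimes N'}d\nu(\mathbf x).\tag{30}
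$$

Write $\mathrm{Bin}(a;n,p)$ for the binomial probability. Put $N''=N-N'$ and $p_k=k/N\in[1/4,1/2]$. Expanding the last $N''$ qubits in Dicke states gives $\rho_v=\sum_b|v_b\rangle\langle v_b|$, where

$$
|v_b\rangle=|\mathcal K|^{-1/2}\sum_ke^{i\theta_k}\sqrt{c_{kb}\,\mathrm{Bin}(k-b;N',p_k)}\;|D_{k-b}\rangle,
\qquad
c_{kb}=\frac{\mathrm{Bin}(b;N'',p_k)}{\mathrm{Bin}(k;N,p_k)}.
$$

Stirling's formula and Pinsker's inequality give $c_{kb}\lesssim e^{-(b-N''p_k)^2/N''}$. The centres $N''p_k$ are at least $\sqrt N/2$ apart, so $\sum_kc_{kb}\lesssim1$. By the Cauchy–Schwarz inequality,

$$
|v_b\rangle\langle v_b|\lesssim|\mathcal K|^{-1}\sum_k\mathrm{Bin}(k-b;N',p_k)\,|D_{k-b}\rangle\langle D_{k-b}| .
$$

The average of $(|\mathbf x\rangle\langle\mathbf x|)^{\otimes N'}$ over the circle $x_z=z_k$ is $\sum_a\mathrm{Bin}(a;N',p_k)|D_a\rangle\langle D_a|$. Summing over $b$ therefore proves (30).

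Next take $\mathcal T=\{|Z-\kappa w_z|\le\sqrt{2N'\ln N}\}$. Equations (27) and (30) give

$$
\Omega\lesssim\frac1N+\nu\{\mathbf x:\ |\mathbf w\cdot\mathbf x-w_z|\le\epsilon\}.\tag{31}
$$

After a rotation about the $z$ axis, write $\mathbf w=(\sin\theta,0,\cos\theta)$ with $0\le\theta\le\pi$. At height $z$ and azimuth $\chi$, the condition in (31) is

$$
\big|\sin\theta\sqrt{1-z^2}\cos\chi-(1-z)\cos\theta\big|\le\epsilon .
$$

For $z\in[0,1/2]$ and large $N$, it has no solution if $\sin\theta<1/4$. Otherwise it implies

$$
|\cos\chi-f(z)|\le5\epsilon,\qquad f(z)=\cot\theta\sqrt{\frac{1-z}{1+z}} .
$$

If $|\cot\theta|\le1/2$, then $|f|\le1/2$, and the allowed azimuths have measure $\lesssim\epsilon$ on each circle.

If $1/2<|\cot\theta|\le4$, then $|f'|$ lies between two positive universal constants. Hence $\cos\chi$ must lie in an interval of length $\lesssim h$, which has probability $\lesssim\sqrt h$. For each such $\chi$, the number of allowed heights $z_k$ is $\lesssim\epsilon\sqrt N$. The total measure is thus

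$$
\lesssim\sqrt h\,\frac{\epsilon\sqrt N}{|\mathcal K|}\lesssim\frac{\epsilon}{\sqrt h}.
$$

This proves (29).

For statement (III), take $h=1/2$ and $\psi_\varphi=(u+e^{i\varphi}v)/\sqrt2$. Then $\mathcal F_\varphi=1$, whereas (26) and (29) give

$$
F_\varphi\le2\Omega\lesssim\sqrt{\ln N/N}.
$$

For statement (IV), let $(u+v)/\sqrt2$ undergo Ramsey evolution. This changes only the phases of $u$ and of the Dicke components of $v$, so (29) holds at every $\varphi$. We have $\hat J_zu=ju$, while $v$ is supported on eigenvalues of $\hat J_z$ in $[0,hN/2]$. Consequently,

$$
\mathcal F_\varphi\ge(j-hN/2)^2\ge N^2/16 .
$$

The seminorm inequality and (26) give $\sqrt{F_\varphi}\le j\sqrt{2\Omega}+\sqrt2\,\|\hat J_zv\|$. Therefore

$$
F_\varphi\lesssim N^2\big(\epsilon/\sqrt h+h^2\big).
$$

Choosing $h=\epsilon^{2/5}$ gives $F_\varphi\lesssim N^{8/5}(\ln N)^{2/5}$, which proves (IV).

## 4. Further discussions

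We can now place the disagreement between [6] and [7] in a wider setting. The GHZ example of [6] shows that separable measurements can beat the shot-noise limit. By (I), they do so asymptotically for every symmetric pure probe with $\mathcal F_\varphi\gg N^{3/2}$. One fixed readout works at every phase, with no singular points.

On the other hand, (IV) shows that the full Heisenberg scaling found for GHZ states does not extend to all symmetric probes. For the probe in (IV), every separable observable violates (2), and the loss grows as a power of $N$. Feed-forward saturates the QCRB for the same probe [8]. Thus classical communication changes the attainable scaling even within the symmetric subspace.

The result also covers several parameters. Applying (24) in each parameter direction shows that the Fisher matrix of the random-axis readout is at least a constant times $N^{-1/2}$ times the QFI matrix. For comparison, the adaptive protocol of [11] guarantees a fraction $1/(4N)$ for all pure states, without assuming symmetry.

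For a mixed symmetric state with smallest nonzero eigenvalue $p_{\min}$, the spectral formula for the QFI gives $\mathcal F_\varphi\le2\|\partial_\varphi\rho_\varphi\|^2/p_{\min}$. Equation (23) then yields $S\gtrsim p_{\min}\mathcal F_\varphi/\sqrt N$.

Equation (8) also improves the variance factor for spin tomography and for shadows on the symmetric subspace, from order $N$ to order $\sqrt N$. No fixed separable readout can do better. Unbiased estimators with second moments at most $V\|X\|^2$ would give $F_\varphi\ge\mathcal F_\varphi/(2V)$ for pure states, so (II) forces $V\gtrsim\sqrt N$.

Some questions remain open. Our constants are universal, but we have not evaluated them. For readouts tailored to an arbitrary symmetric pure family, a factor $\sqrt{\ln N}$ separates (I) from (III). For tailored readouts of Heisenberg-scaling Ramsey probes, we have shown only that the worst-case exponent lies between $3/2$ and $8/5$. The analysis does not cover noise that takes the state out of the symmetric subspace.

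## 5. Conclusion

We have extended the study of optimal separable observables from GHZ states to all symmetric pure states. An explicit observable, obtained from a collective spin measurement along a random axis, always attains a fraction of order $N^{-1/2}$ of the QFI. This is the exact worst-case order for the best fixed separable readout. Tailoring the readout to the state leaves the exponent $1/2$ unchanged for general symmetric families. In Ramsey interferometry, a fixed readout guarantees sensitivity of order $N^{3/2}$ for all symmetric pure probes with Heisenberg scaling, and no fixed separable readout guarantees more.
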